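# A direct proof that the equal rank theta correspondence is a Morita equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mesland and Şengün proved that the tempered theta correspondence for a $p$-adic dual pair of equal rank is induced by a strong Morita equivalence. We give a short direct proof. The central identity between the two inner products is reduced to Plancherel's theorem on a vector space. The proof does not use the local Rallis inner product formula, Howe duality, theta dichotomy, or spectral invariance of the Schwartz algebra.

## 1. The theorem

Let $F$ be a nonarchimedean local field of characteristic zero. Let $E$ be $F$ or a quadratic extension, with normalized absolute value $|\cdot|$. Let $V$ be an $\varepsilon$-Hermitian space and $W$ a $(-\varepsilon)$-Hermitian space over $E$, of dimensions $m,n\ge1$. We assume *equal rank*: $m=n$ if $E\ne F$, and $m=n+\varepsilon$ if $E=F$.

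Let $G$ and $H$ be the isometry groups of $W$ and $V$, with a symplectic group replaced by its metaplectic cover. So $(G,H)$ is $(Mp_{2k},O_{2k+1})$, $(O_{2k+1},Mp_{2k})$ or $(U_k,U_k)$. The hypotheses are symmetric in $G$ and $H$.

Let $(\omega,\mathbb S)$ be the smooth oscillator representation of $G\times H$, for any nontrivial additive character and any unitary splitting characters. Let $\mathcal V$ be its Hilbert completion. Inner products are linear in the second variable.

For an irreducible smooth representation $\pi$ of $H$, let $\theta(\pi)$ be the maximal semisimple quotient of $\Theta(\pi)=(\mathbb S\otimes\pi^\vee)_H$. Let $\widehat H_\theta$ be the set of irreducible tempered $\pi$ with $\theta(\pi)\ne0$. Define $\widehat G_\theta$ likewise.

For $x,y\in\mathbb S$, $a\in C_c^\infty(G)$ and $b\in C_c^\infty(H)$, put
$$
\begin{aligned}
{}_G\langle x,y\rangle(g)&=\langle gy,x\rangle, & a\cdot x&=\int_G a(g)\,gx\,dg,\\
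\langle x,y\rangle_H(h)&=\langle x,hy\rangle, & x\cdot b&=\int_H b(h)\,h^{-1}x\,dh .
\end{aligned}\tag{1}
$$
By Lemma 1 below, these matrix coefficients lie in the reduced group $C^*$-algebras. Their spans are stable under left and right convolution by test functions. So their closed spans are ideals
$$A=C^*_\theta(G)\subset C_r^*(G),\qquad B=C^*_\theta(H)\subset C^*_r(H).$$

**Theorem** (Mesland–Şengün [MS]). *For a suitable choice of Haar measures:*

**(a)** *With the operations (1), $\mathbb S$ completes to an $A$–$B$ equivalence bimodule $\mathcal E$.*

**(b)** *For every irreducible tempered representation $\pi$ of $H$, the induced representation $\mathcal E\otimes_B\pi$ is the integrated form of the unitary completion of $\theta(\pi^\vee)$. In particular, one is zero exactly when the other is.*

**(c)** *The spectra are $\widehat A=\widehat G_\theta$ and $\widehat B=\{\pi^\vee:\pi\in\widehat H_\theta\}$. After identifying $\widehat B$ with $\widehat H_\theta$ by the contragredient, $\theta:\widehat H_\theta\to\widehat G_\theta$ is the homeomorphism induced by an equivalence between the representation categories of $B$ and $A$.*

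In [MS], $\widehat B$ is described without the contragredient. This makes no difference when $H$ is orthogonal, since then $\pi^\vee\cong\pi$. In general, (c) is the form dictated by (b).

### Previous work and what is new

The only earlier proof of the full theorem that I know is that of [MS]; see also the survey [Se]. Goffeng, Mesland and Şengün [GMS] extended the one-sided Hilbert module and statement (b) to general type I pairs. The table compares the proof in [MS] with ours.

| Step | Imported in [MS] | Used here |
|---|---|---|
| Compatibility of the inner products | The multiplicity one theorem of Gan–Ichino [GI, Thm. 17.2] | Plancherel's theorem on a vector space (§3) |
| Positivity and boundedness | The positivity theorem of [HLS]; spectral invariance [Vi] | Two operator identities (§4) |
| Identification with $\theta$ | Irreducibility of big theta lifts [GT]; the decomposition of a degenerate principal series; nonvanishing of doubling zeta integrals; theta dichotomy | Two short orbit arguments and the MVW involution (§5) |

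The new contributions are the direct proof of the compatibility identity (Proposition 2) and a route through the whole theorem that avoids every result in the middle column. Howe duality for these tempered representations comes out as a consequence.

Several ingredients are classical, and we reprove them so that no work is hidden.

- Lemma 1 is Li's estimate [Li].
- The relation between Siegel–Weil sections and integrals over fibres of the moment map goes back to Weil and Rallis; see [BY, §2]. Moment maps also appear in Gan's approach to character transfer [Ga].
- The positivity argument in §4 is in the style of Rieffel [Ri].
- Lemma 3 is Rallis's theorem [Ra], proved by the rank induction of [MVW, Ch. 3].
- Lemma 4 is the boundary argument of [KR] and [GT, §2].
- Chai [Ch] makes a comparison of radicals like the one that ends §5, using Howe duality and a multiplicity one theorem of Droschl.

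## 2. Preliminaries

We use the standard formulas for Schrödinger models, Witt's theorem, Frobenius reciprocity, and the following general facts. Facts (F1) and (F2) also hold for metaplectic groups [LiW] and for $O_{2k+1}=SO_{2k+1}\times\{\pm1\}$.

**(F1) Tempered representations** [Wa, CHH, Be]. The Harish-Chandra Schwartz algebra $\mathcal S(H)$ lies in $L^2(H)$ and in $C_r^*(H)$. For $f\in\mathcal S(H)$ and smooth vectors $v,v'$ of a tempered unitary representation $\pi$,
$$\langle v,\pi(f)v'\rangle=\int_H f(h)\langle v,hv'\rangle\,dh,$$
and the integral converges absolutely. A unitary representation whose coefficients on a dense subspace are square integrable is tempered. The smooth vectors of an irreducible unitary representation form an irreducible admissible representation, which we denote by the same letter.

**(F2) Casselman's criterion** [Wa, III.2]. Let $U\subset V$ be totally isotropic. Let $N_U$ and $\delta_U$ be the unipotent radical and modulus character of its stabilizer. Let $a$ be (a lift of) a scalar of absolute value less than $1$ in the Levi factor $GL(U)$. If $\pi$ is irreducible and tempered, every eigenvalue of $a$ on the unnormalized Jacquet module $\pi_{N_U}$ has absolute value at most $\delta_U(a)^{1/2}$.

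**(F3) Localization** (cf. [BZ]). Let a group $J$ act on an $\ell$-space $Z$ and on an $\ell$-sheaf over $Z$. Let $q$ be a continuous $J$-invariant map from $Z$ to an $\ell$-space. A compactly supported section is zero in the $J$-coinvariants if its restriction to every fibre of $q$ is.

Indeed, write the restriction to a fibre as $\sum(j_i-1)\phi_i$ and extend the $\phi_i$. The equality persists over a neighbourhood of the base point. Now patch, using a finite partition into compact open sets.

**(F4) The MVW involution** ([MVW, Ch. 4], [Su, Thm. 1.4]). For an irreducible smooth representation $\tau$ of $G\times H$,
$$\operatorname{Hom}_{G\times H}(\mathbb S\otimes\tau,\mathbb C)\ne0\iff \operatorname{Hom}_{G\times H}(\overline{\mathbb S}\otimes\tau^\vee,\mathbb C)\neq0 .$$
This holds for dual pairs of all sizes, because twisting by an automorphism turns one tensor product into the other. Changing the splitting characters does not affect it.

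**(F5) Rieffel induction** [RW, Ch. 3]. An equivalence bimodule induces an equivalence of representation categories and a homeomorphism of spectra.

In equal rank, the modulus character in (F2) is
$$\delta_U(s)=|\det(s|_U)|^{\,n-\dim U}.\tag{2}$$

**Lemma 1.** *For $x,y\in\mathbb S$ we have $\langle x,y\rangle_H\in\mathcal S(H)$ and ${}_G\langle x,y\rangle\in\mathcal S(G)$. In particular, $\mathcal V$ is tempered for each of $G$ and $H$.*

*Proof.* By symmetry it suffices to treat $H$. Let $r$ be the Witt index of $V$. Compact subsets of $H$ move a smooth vector through a finite set. By the Cartan decomposition, we therefore need only consider elements $a=(a_1,\dots,a_r)$ of a maximal split torus with $|a_1|\le\dots\le|a_r|\le1$.

In the mixed Schrödinger model, $\mathbb S=C_c^\infty(W^r)\otimes\mathbb S_0$. Up to a scalar of modulus one, $a$ acts on the first factor by
$$\phi\mapsto\prod_i|a_i|^{n/2}\,\phi(a_1w_1,\dots,a_rw_r).$$
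Hence $|\langle x,ay\rangle|\ll\prod|a_i|^{n/2}$.

The minimal parabolic has modulus $\delta_0(a)=\prod|a_i|^{n+1-2i}$, and Harish-Chandra's function satisfies $\Xi(a)\gg\delta_0(a)^{1/2}$ [Wa, II.1.1]. Therefore
$$|\langle x,ay\rangle|\ll\Xi(a)\prod_i|a_i|^{\,i-1/2}\le\Xi(a)\,|a_1|^{1/2}.$$
Since $\log\|a\|\ll1+\log|a_1|^{-1}$, this gives all the Schwartz estimates. ∎

## 3. The compatibility identity

### The doubled model

Let $\Omega=\overline{\mathbb S}\otimes\mathbb S$, with the diagonal action of $G$ and the natural action of $H\times H$. This is the oscillator representation attached to $W$ and $\mathbf V=V^-\oplus V$, where $V^-$ is $V$ with its form negated.

Let $\mathbf H$ be the group of unitary operators on $\Omega$ generated by the metaplectic cover of the isometry group $U(\mathbf V)$ and the scalars of modulus one. It commutes with $G$ and contains the image of $H\times H$. Including the scalars lets us ignore splitting characters; smoothness always refers to the metaplectic cover. We let $H$ act through $1\times H$.

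Let $P\subset\mathbf H$ be the stabilizer of the diagonal $\Delta\subset\mathbf V$. Through $Pk\mapsto k^{-1}\Delta$, the space $\Lambda=P\backslash\mathbf H$ is the compact variety of Lagrangian subspaces of $\mathbf V$.

Put $X=W^m=\operatorname{Hom}_E(E^m,W)$. Let $\mathcal M$ be the space of $(-\varepsilon)$-Hermitian $m\times m$ matrices, and let $\mu:X\to\mathcal M$ send a tuple to its Gram matrix. The Schrödinger model attached to $\Delta$ identifies $\Omega$ isometrically with $C_c^\infty(X)$. It has the following standard properties ([MVW, Ch. 2], [Ku], [GI, §4]).

- $(\bar x\otimes y)(0)=\langle x,y\rangle$, and $(g\Phi)(w)=\Phi(g^{-1}w)$ for $g\in G$.
- $(p\Phi)(0)=\chi(p)\Phi(0)$ for $p\in P$, where $\chi$ is a character with $|\chi(p)|=|\det(p|_\Delta)|^{n/2}$.
- The Levi factor $GL_m(E)$ acts, up to scalars, by $\Phi(w)\mapsto\Phi(wa)$.
- The unipotent radical $N$ is the Pontryagin dual of $\mathcal M$, and $b\in N$ acts by multiplication by $b(\mu(w))$.
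- $\mathbf H$ contains the Fourier transform $s_r$ in the first $r$ variables, for $0\le r\le m$. The cell $P\backslash Ps_mN$ consists of the Lagrangians transverse to $\Delta$.

Let $I$ be the space of smooth functions $f$ on $\mathbf H$ with $f(pk)=\chi(p)f(k)$ for $p\in P$. There is a $G$-invariant, $\mathbf H$-equivariant map
$$\Omega\to I,\qquad \Phi\mapsto f_\Phi,\qquad f_\Phi(k)=(k\Phi)(0).$$
It satisfies
$$f_{\bar x\otimes y}(h)=\langle x,hy\rangle\qquad(h\in H).\tag{3}$$

Equal rank says exactly that $|\chi|^2$ is the modulus character of $P$. So for $f,f'\in I$, the product $\bar ff'$ is a smooth density on $\Lambda$. Thus $I$ is an admissible unitary representation of $\mathbf H$, with inner product $\int_\Lambda\bar ff'$.

### Computing the inner product on two open orbits

**Proposition 2.** *The Haar measures can be chosen so that, for all $x,y,z,u\in\mathbb S$,*
$$\int_G\langle gy,x\rangle\langle u,gz\rangle\,dg=\int_H\langle hu,x\rangle\langle y,hz\rangle\,dh.\tag{4}$$

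*Proof.* Both sides converge by Lemma 1. The statement is symmetric in $G$ and $H$, so assume $m\ge n$. Then either $E\neq F$ and $m=n$, or $V$ is orthogonal and $m=n+1$.

Write $\doteq$ for equality up to a positive constant independent of the functions involved. Taking $\Phi=\bar y\otimes z$ and $\Psi=\bar x\otimes u$, we see that it suffices to prove
$$\int_G\langle\Psi,g\Phi\rangle\,dg\doteq\int_\Lambda\overline{f_\Psi}f_\Phi\doteq\int_H\overline{f_\Psi(h)}f_\Phi(h)\,dh\qquad(\Phi,\Psi\in\Omega).\tag{5}$$

If $E\ne F$, the variety $\Lambda$ is irreducible. If $V$ is orthogonal, it has two components. These are exchanged by $\iota=(1,-1)\in H\times H$, because $m$ is odd.

*The orbit of $H$.* The $H$-orbit $\Lambda_0$ of $\Delta$ consists of the graphs of isometries of $V$. It is Zariski open and meets every component, so its complement has measure zero. By invariance, integration over $\Lambda_0$ is a Haar integral over $H$. This proves the second equality in (5).

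*The orbit of $N$.* Let $X^\circ\subset X$ be the set of surjective maps $E^m\to W$. It is a single $GL_m(E)$-orbit, and its complement has measure zero. Its image $\mathcal M^\circ=\mu(X^\circ)$ is a congruence class of forms of maximal rank, so it is open in $\mathcal M$.

The kernel of $w\in X^\circ$ is the radical of $\mu(w)$. Hence the isometry group of $W$ acts simply transitively on each fibre of $X^\circ\to\mathcal M^\circ$. Define
$$O_\phi(\mu(w))=\int_G\phi(g^{-1}w)\,dg\quad(w\in X^\circ),\qquad O_\phi=0\ \text{ outside }\mathcal M^\circ .$$
Then, for nonnegative or integrable $\phi$,
$$\int_X\phi(w)\,dw\doteq\int_{\mathcal M}O_\phi(\beta)\,d\beta.\tag{6}$$
Indeed, both sides are Radon measures on the homogeneous space $X^\circ$. They transform in the same way under $a\in GL_m(E)$, since $a$ scales both $dw$ and $d\beta$ by $|\det a|^n$. So they are proportional.

By (6), $O_\Phi$ is integrable, and
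$$f_\Phi(s_mb)=\int_X b(\mu(w))\Phi(w)\,dw\doteq\widehat{O_\Phi}(b)\qquad(b\in N).$$
By invariance, integration over the cell $C=P\backslash Ps_mN$ is a Haar integral over $N$. As $\int_\Lambda|f_\Phi|^2$ is finite, $\widehat{O_\Phi}$ is square integrable, and hence so is $O_\Phi$. Plancherel's theorem on $\mathcal M$ and (6) now give
$$\int_C\overline{f_\Psi}f_\Phi\doteq\int_{\mathcal M}\overline{O_\Psi}\,O_\Phi\,d\beta\doteq\int_X\overline{\Psi(w)}\int_G\Phi(g^{-1}w)\,dg\,dw=\int_G\langle\Psi,g\Phi\rangle\,dg .$$
The same computation for $|\Phi|,|\Psi|\in C_c^\infty(X)$ justifies the changes in the order of integration.

The cell $C$ has full measure in one component of $\Lambda$. If there is a second component, its contribution is obtained by replacing $\Phi,\Psi$ with $\iota\Phi,\iota\Psi$. This leaves the last integral unchanged, since $\iota$ is unitary and commutes with $G$. This proves (5). ∎

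Fix such Haar measures. Identity (4) determines their ratio, so this is the normalization used in [MS].

## 4. The bimodule: proof of (a)

We realize $\mathcal E$ as a space of operators. Regard $C_r^*(H)$ as acting on $L^2(H)$ by left convolution. For $x\in\mathbb S$ and $f\in C_c^\infty(H)$, put $T_xf=x\cdot f$. Expanding the integrals gives
$$\langle T_xf,T_yf'\rangle=\big\langle f,\ \langle x,y\rangle_H*f'\big\rangle_{L^2(H)}.$$
By Lemma 1, $T_x$ extends to a bounded operator $L^2(H)\to\mathcal V$. Its adjoint satisfies $T_x^*u=\langle x,u\rangle_H$ for $u\in\mathbb S$.

The right side of (4) is therefore $\langle T_x^*u,T_y^*z\rangle$. The left side is $\langle u,\omega({}_G\langle x,y\rangle)z\rangle$. We obtain the two operator identities
$$T_x^*T_y=\langle x,y\rangle_H,\qquad T_xT_y^*=\omega({}_G\langle x,y\rangle).\tag{7}$$

Next, $\omega$ is injective on $A$. For $a,f,f'\in C_c^\infty(G)$ we have
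$$\big\langle f,\ a*{}_G\langle x,y\rangle*f'\big\rangle_{L^2(G)}=\big\langle (f*f'^*)\cdot y,\ \omega(a)x\big\rangle .$$
By continuity this holds for all $a\in C_r^*(G)$. So $\omega(a)=0$ implies $aA=0$. If also $a\in A$, then $aa^*=0$, and hence $a=0$.

Let $\mathcal E$ be the operator norm closure of $\{T_x:x\in\mathbb S\}$. By (7), it is the completion of $\mathbb S$ for the norm $\|\langle x,x\rangle_H\|^{1/2}$. For test functions $a,b$ we have $T_{a\cdot x\cdot b}=\omega(a)T_xb$. So composition makes $\mathcal E$ a $C_r^*(G)$–$C_r^*(H)$ bimodule.

By (7), the closed spans of $\mathcal E^*\mathcal E$ and $\mathcal E\mathcal E^*$ are $B$ and $\omega(A)\cong A$. Hence
$$\langle S,T\rangle_B=S^*T,\qquad {}_A\langle S,T\rangle=(\omega|_A)^{-1}(ST^*)$$
are full, positive definite inner products extending (1). The remaining axioms of an equivalence bimodule follow from associativity of composition and the rules for adjoints. ∎

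## 5. The theta lift: proof of (b) and (c)

Fix an irreducible tempered representation $\pi$ of $H$. We show that $\Theta(\pi^\vee)$ carries at most one invariant sesquilinear form up to scalars. This takes two lemmas.

**Lemma 3.** *If $f_\Phi=0$, then $\Phi$ is zero in the coinvariants $\Omega_G$.*

*Proof.* Let $X_r\subset X$ be the set of maps of rank $r$. Suppose that $f_\Phi=0$ and that $\Phi$ vanishes in ranks less than $r$. We will subtract from $\Phi$ terms of the form $(g-1)\Phi'$ so that it vanishes in ranks at most $r$. This does not change $f_\Phi$, so induction from $r=0$ proves the lemma.

The restriction $\Phi|_{X_r}$ has compact support. By Witt's theorem, the fibres of $w\mapsto(\ker w,\mu(w))$ on $X_r$ are the $G$-orbits. We claim that the restriction of $\Phi$ to each orbit is zero in the coinvariants. After translating by $GL_m(E)$, we may assume that the orbit lies in $W^r\times0$.

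The function $\phi=\Phi|_{W^r\times0}$ has compact support in the set of linearly independent $r$-tuples. On that set the Gram map $\mu_r$ is a submersion. So the pushforward of $\phi\,dw$ under $\mu_r$ has a locally constant density. The values of this density are the integrals of $\phi$ over the orbits, against positive invariant measures.

The Fourier transform of the pushforward is $b\mapsto f_\Phi(s_rb)=0$, so all these integrals vanish. An orbit carries at most one invariant distribution up to scalars, and the claim follows.

By (F3), $\Phi|_{X_r}=\sum(g_i-1)\phi_i$ with $\phi_i\in C_c^\infty(X_r)$. Extend each $\phi_i$ to a test function on $X$ vanishing in ranks less than $r$, and subtract. ∎

Let $I_0\subset I$ consist of the functions supported over the open orbit $\Lambda_0$.

**Lemma 4.** $\big((I/I_0)\otimes\pi\big)_H=0$.

*Proof.* Stratify $\Lambda$ by $t=\dim(L\cap V)$, where $V$ means $0\oplus V$. The stratum $t=0$ is $\Lambda_0$. So $I/I_0$ has a finite filtration whose quotients are the spaces of compactly supported sections over the strata with $t\ge1$.

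A Lagrangian $L$ in such a stratum is determined by the $t$-dimensional isotropic spaces $U'=L\cap V^-$ and $U=L\cap V$, together with an isometry $U'^\perp/U'\to U^\perp/U$. By Witt's theorem, the fibres of $L\mapsto U'$ are the $H$-orbits. By (F3), it suffices to treat one orbit.

The stabilizer $S\subset H$ of $L=k^{-1}\Delta$ is $GL(U)\ltimes N_U$, or its preimage if $H$ is metaplectic. The sections over the orbit form the unnormalized compact induction $\operatorname{ind}_S^H\chi_L$, where $\chi_L(s)=\chi(ksk^{-1})$. Since $S$ acts trivially on $L/U$,
$$|\chi_L(s)|=|\det(s|_L)|^{n/2}=|\det(s|_U)|^{n/2}.$$
The modulus character of $S$ is $\delta_U$. So Frobenius reciprocity gives
$$\operatorname{Hom}_H\big((\operatorname{ind}_S^H\chi_L)\otimes\pi,\mathbb C\big)=\operatorname{Hom}_S(\pi,\nu),\qquad \nu=\delta_U\chi_L^{-1}.$$

Take $a$ as in (F2). Conjugation by $a$ contracts $N_U$, so the character $\nu$ is trivial on $N_U$. By (2),
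$$|\nu(a)|=\delta_U(a)^{1/2}\,|\det(a|_U)|^{-t/2}>\delta_U(a)^{1/2}.$$
Hence $\operatorname{Hom}_S(\pi,\nu)=0$ by (F2). ∎

By (F1), the inner product of $\mathcal E\otimes_B\pi$ pulls back to Li's form on $\mathbb S\otimes\pi$:
$$(x\otimes v,\ y\otimes v')_\pi=\int_H\langle x,hy\rangle\langle v,hv'\rangle\,dh.\tag{8}$$
This form descends to $\Theta(\pi^\vee)=(\mathbb S\otimes\pi)_H$.

**Proposition 5.** *Every $G$-invariant sesquilinear form on $\Theta(\pi^\vee)$ is a multiple of (8).*

*Proof.* Such a form is a $G\times H\times H$-invariant functional on $\Omega\otimes\bar\pi\otimes\pi$. By Lemma 3, it factors through $R\otimes\bar\pi\otimes\pi$, where $R=\{f_\Phi:\Phi\in\Omega\}$. Since $I$ is admissible and unitary, $I=R\oplus R^\perp$. Extend the functional by zero to an $H\times H$-invariant functional $\ell$ on $I\otimes\bar\pi\otimes\pi$.

A second invariant functional is
$$Z(f\otimes\bar v\otimes v')=\int_Hf(h)\langle v,hv'\rangle\,dh .$$
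To see that it converges, note that the $f_\Phi$ have no common zero and $\Lambda$ is compact. So every $f\in I$ is dominated by a finite sum $\sum|f_{\Phi_i}|$. Convergence then follows from (3), Lemma 1 and (F1).

Restriction to $H$ identifies $I_0$ with $C_c^\infty(H)$ under two-sided translation, or with its summand of genuine functions if $H$ is metaplectic. By Frobenius reciprocity and Schur's lemma, $\ell=cZ$ on $I_0\otimes\bar\pi\otimes\pi$ for some constant $c$. By Lemma 4, $\ell=cZ$ everywhere. By (3), $Z$ pulls back to (8). ∎

**Proof of (b).** Let $\mathcal N\subset\Theta(\pi^\vee)$ be the radical of (8). Then $\Theta(\pi^\vee)/\mathcal N$ is a dense smooth $G$-submodule of $\mathcal E\otimes_B\pi$. By (1), the action of $A$ on this Hilbert space is the integrated form of the action of $G$.

If $\pi(B)=0$, the space $\mathcal E\otimes_B\pi$ is zero. Otherwise it is an irreducible tempered representation of $G$, by (a) and (F5). By (F1), $\Theta(\pi^\vee)/\mathcal N$ is accordingly zero or irreducible.

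Now let $p:\Theta(\pi^\vee)\to\sigma$ be any irreducible quotient. Apply (F4) to $\tau=\sigma^\vee\otimes\pi$, and use $\pi^\vee=\bar\pi$. This gives a nonzero conjugate-linear $G$-map $p':\Theta(\pi^\vee)\to\sigma^\vee$, which is necessarily onto. Using the canonical pairing of $\sigma^\vee$ with $\sigma$, define
$$Q(\xi,\eta)=p'(\xi)\big(p(\eta)\big).$$
This is a nonzero $G$-invariant sesquilinear form, and its right radical is $\ker p$. By Proposition 5, $Q$ is a nonzero multiple of (8). Hence $\ker p=\mathcal N$.

So $\Theta(\pi^\vee)$ has no irreducible quotient if (8) vanishes. Otherwise $\mathcal N$ is its only maximal proper submodule. In both cases $\theta(\pi^\vee)=\Theta(\pi^\vee)/\mathcal N$, which proves (b). ∎

**Proof of (c).** The spectrum of the ideal $B$ consists of the irreducible tempered $\pi$ with $\pi(B)\neq0$. We have just seen that this condition is equivalent to $\theta(\pi^\vee)\ne0$.

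Now exchange $G$ and $H$. Since ${}_G\langle x,y\rangle(g)=\overline{\langle x,gy\rangle}$, the ideal $A$ is the complex conjugate of the ideal that plays the role of $B$ for $G$. Hence $\sigma(A)\ne0$ exactly when $\theta(\bar\sigma^\vee)=\theta(\sigma)$ is nonzero. So $\widehat A=\widehat G_\theta$.

Finally, the contragredient is a homeomorphism of the tempered dual. The last assertion of (c) therefore follows from (a), (b) and (F5). ∎
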